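# Containment for Unambiguous Register Automata Is PSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that deciding $L(A)\subseteq L(B)$, for a nondeterministic register automaton $A$ and an unambiguous register automaton $B$, is PSPACE-complete. The best previous upper bound was EXPTIME. The result allows ordered data, guessing, and any ambiguity bound given in unary. For fixed ambiguity the problem is fixed-parameter tractable in the number of registers, with a dependence that is optimal under the Exponential Time Hypothesis. These results rest on a structural theorem: if containment fails, then it fails on a word in which the data of each prefix interleave only a bounded number of times with the data of the remaining suffix. We also determine the complexity for ambiguity bounds in binary, for weighted register automata, and for unambiguous timed automata.

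## 1. Introduction

### Previous results

Containment is undecidable for nondeterministic register automata [14], and PSPACE-complete when $B$ is deterministic [8]. Mottet and Quaas [12] proved it decidable when $B$ is unambiguous and asked for its exact complexity. Their bound has been improved as follows. Some of these results are stated for universality or equivalence; a reduction from containment to universality is given in [2].

| Source | Model | General case | Fixed number of registers |
|---|---|---|---|
| Mottet, Quaas [12] | equality, no guessing | 2-EXPSPACE | EXPSPACE |
| Barloy, Clemente [2] | equality, no guessing | 2-EXPTIME | EXPTIME |
| Czerwiński, Mottet, Quaas [7] | equality, no guessing | EXPSPACE | PSPACE |
| Bojańczyk, Fijalkow, Klin, Moerman [3] | order, guessing | EXPTIME | P |
| **This paper** | order, guessing | **PSPACE-complete** | **NC²** |

The algorithm of [3] decides equivalence of weighted register automata in time $2^{\mathrm{poly}(k)}n^{O(k)}$, for $k$ registers and $n$ orbits of states. That paper explicitly leaves the gap between PSPACE and EXPTIME open. Its method has since been extended to other data domains [17].

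### New results

Throughout, $A$ has $m$ registers, $B$ has $k$ registers, and $N$ is the input size. Both automata may compare data by order and may guess data. An automaton is *$c$-ambiguous*, for $c\ge1$, if every word has at most $c$ accepting runs. Ambiguity bounds are promises about the input.

**Theorem 1.** Consider the problem $L(A)\subseteq L(B)$ for $c$-ambiguous $B$.

- **(a)** It is PSPACE-complete for $c=1$, and also when $c$ is given in unary.
- **(b)** For fixed $c$, it can be solved in time $2^{O(\kappa\log\kappa)}N^{O(1)}$, where $\kappa=m+k+2$. Under the Exponential Time Hypothesis (ETH), it cannot be solved in time $2^{o(\kappa\log\kappa)}N^{O(1)}$.
- **(c)** For fixed $c,m,k$, it reduces in logarithmic space to the same problem for finite automata, and it is in NC².

Mottet and Quaas also raise the cases of bounded and polynomial ambiguity. We obtain decidability under a weaker hypothesis than bounded ambiguity. Say that $B$ has *cut-ambiguity at most $c$* if, on every word and at every position, its accepting runs pass through at most $c$ different states. Such an automaton may have exponentially many accepting runs. For example, every finite automaton has finite cut-ambiguity.

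**Theorem 2.**

- **(a)** For $B$ of cut-ambiguity at most $c$, with $c$ given in binary, containment is EXPSPACE-complete. Hardness holds already for universality of $c$-ambiguous automata.
- **(b)** Containment is decidable for $B$ of finite cut-ambiguity, even if no bound is given.
- **(c)** Universality is undecidable for two-register automata that have at most $|w|+1$ accepting runs on every word $w$.

The lower bounds in Theorems 1 and 2 use neither order nor guessing.

**Theorem 3.**

- **(a)** Equivalence of $\mathbb Q$-weighted $k$-register automata over ordered data is PSPACE-complete. It can be solved in time $2^{O(k\log k)}N^{O(1)}$, and it is in NC² for fixed $k$.
- **(b)** Containment of a timed automaton in a $c$-ambiguous timed automaton, with $c$ in unary and any number of clocks, is PSPACE-complete.

For comparison, [13] gives an EXPSPACE bound when the right-hand timed automaton is unambiguous and has one clock.

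### Method and credit

The main new ingredient is Theorem 6, which produces a counterexample of *width* at most $m+ck+1$. This bound is optimal and does not depend on the number of locations. Words of bounded width can be encoded over a finite alphabet, where the counting method of Stearns and Hunt [15] and Tzeng [16] applies.

The proof takes an alternating sum over automorphisms with disjoint supports. This device is inspired by the "cogs" of [3], although we use no theorem from that paper. Bounded width is an ordered analogue of the bounded number of simultaneously live data values studied in [4].

For bounded ambiguity, another route to polynomial space would combine the witness-length bound of [3] with a parallel algorithm for finite weighted automata. Such algorithms are mentioned in [3] next to the open question. That route passes through automata with $n^{\Theta(k)}$ states and needs a bound on the number of runs, so it gives neither Theorem 1(b) nor the results on cut-ambiguity.

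## 2. Definitions

A *data word* is a finite word over $\Sigma\times\mathbb Q$, where $\Sigma$ is a finite set of labels.

A *register automaton* with $k$ registers has a finite set of locations. A *state* consists of a location and a valuation in $(\mathbb Q\cup\{\bot\})^k$. A *guard* is a Boolean formula over atoms $\xi=\xi'$, $\xi<\xi'$ and $\xi=\bot$, where $<$ is false if an argument is $\bot$. The automaton is specified by:

- an initial guard and a final guard for each location, which define the initial and final states;
- finitely many edges $(p,\sigma,\varphi,q)$, where the guard $\varphi$ relates the old valuation, the input datum and the new valuation.

The edges define steps $x\xrightarrow{\sigma,d}x'$ between states. An *accepting run* on a word is a sequence of states, connected by steps reading that word, from an initial state to a final state.

An automaton is *without guessing* if its registers are initially $\bot$ and every rational value held after a step is either the input datum or an old register value. The model of [10, 12] is a special case, since the choice of infinite domain is immaterial when only equality is used. We assume that $N$ bounds the numbers of labels, locations and registers.

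Let $\mathrm{Post}(u)$ be the set of states reachable from an initial state by reading $u$. Let $\mathrm{Pre}(v)$ be the set of states from which a final state is reachable by reading $v$. Then $uv$ is accepted exactly when $\mathrm{Post}(u)\cap\mathrm{Pre}(v)\neq\emptyset$. Cut-ambiguity at most $c$ means that
$$|\mathrm{Post}(u)\cap\mathrm{Pre}(v)|\le c\qquad\text{for all }u,v.$$
Every $c$-ambiguous automaton satisfies this.

Let $G$ be the group of increasing bijections of $\mathbb Q$. It acts on words and states, fixing labels, locations, $\bot$ and $\pm\infty$. We use three elementary facts.

- Steps, initial states and final states are $G$-invariant. Hence $\mathrm{Post}(\pi u)=\pi\,\mathrm{Post}(u)$ for $\pi\in G$.
- Two finite tuples lie in the same $G$-orbit exactly when they have the same order type.
- If $d,d'$ lie in an open interval $J$, then some $\pi\in G$ maps $d$ to $d'$ and is the identity outside $J$.

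The last two facts are witnessed by piecewise linear maps.

## 3. Narrow counterexamples

For $a<b$ in $\mathbb Q\cup\{\pm\infty\}$, write $(a,b]=\{d\in\mathbb Q:a<d\le b\}$. If the data of a word $u$ are $a_1<\dots<a_p$, then the *cells* of $u$ are
$$(-\infty,a_1],\ (a_1,a_2],\ \dots,\ (a_p,+\infty].$$
The empty word has the single cell $\mathbb Q$. A word $v$ *meets* a cell if the cell contains a datum of $v$.

The *width* of $w$ is the maximum, over all factorizations $w=uv$, of the number of cells of $u$ that $v$ meets. In particular, the width bounds the number of data common to $u$ and $v$.

For a word $w$ with data $d_1,\dots,d_\ell$, put
$$\mathrm{inv}(w)=|\{(i,j): i<j\text{ and }d_i\ge d_j\}|.$$
In a wide word, this quantity can be decreased in many independent ways.

**Lemma 4.** Suppose that $v$ meets at least $r+1$ cells of $u$. Then there are pairwise disjoint open intervals $J_1,\dots,J_r$ and maps $\pi_1,\dots,\pi_r\in G$, with $\pi_i$ the identity outside $J_i$, such that
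$$\mathrm{inv}\big((\pi_Su)\,v\big)<\mathrm{inv}(uv)\qquad\text{for every nonempty }S\subseteq\{1,\dots,r\}.$$
Here $\pi_S$ is the composition of the commuting maps $\pi_i$, $i\in S$.

*Proof.* Choose $r$ cells met by $v$ whose right endpoints $s_1,\dots,s_r$ are finite. These endpoints are data of $u$. Let $t_i$ be the largest datum of $v$ in the cell of $s_i$.

The closed interval $[t_i,s_i]$, which may be a single point, lies in that cell. It contains exactly one datum of $u$, namely $s_i$, and exactly one datum of $v$, namely $t_i$. These closed intervals are pairwise disjoint. Enlarge them to pairwise disjoint open intervals $J_i$ that contain no further data of $uv$. Choose $\pi_i$ to be the identity outside $J_i$ and to satisfy $\pi_i(s_i)<t_i$.

Applying $\pi_S$ to $u$ changes no comparison within $u$ or within $v$. A comparison between a datum of $u$ and a datum of $v$ changes exactly when they are $s_i$ and $t_i$ for some $i\in S$. In that case it changes from $\ge$ to $<$. ∎

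A rational-valued function of $S\subseteq\{1,\dots,r\}$ has *degree at most $e$* if it is a finite sum of functions, each depending only on $S\cap T$ for some set $T$ of size at most $e$. Degree bounds add under multiplication. The next fact is standard.

**Lemma 5.** If $h$ has degree at most $e$, $h(\emptyset)\ne0$, and $h(S)=0$ for all $S\neq\emptyset$, then $r\le e$.

*Proof.* Suppose $e<r$. Each summand of $h$ ignores some index $i$. Its contribution to $\sum_S(-1)^{|S|}h(S)$ is therefore zero, as we see by pairing sets that differ only in $i$. But this sum equals $h(\emptyset)$. ∎

**Theorem 6.** Suppose that $B$ has cut-ambiguity at most $c$ and that $L(A)\not\subseteq L(B)$. Then $L(A)\setminus L(B)$ contains a word of width at most $m+ck+1$.

*Proof.* Choose $w\in L(A)\setminus L(B)$ with $\mathrm{inv}(w)$ minimal. Suppose that $w=uv$, where $v$ meets at least $m+ck+2$ cells of $u$. Lemma 4 supplies $m+ck+1$ intervals.

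Fix a state $y\in\mathrm{Post}_A(u)\cap\mathrm{Pre}_A(v)$. At most $m$ of the intervals contain a register value of $y$. Keep $r=ck+1$ intervals that contain none, and renumber them $J_1,\dots,J_r$. For $S\subseteq\{1,\dots,r\}$, put $w_S=(\pi_Su)v$.

Since $\pi_Sy=y$, we have $y\in\mathrm{Post}_A(\pi_Su)\cap\mathrm{Pre}_A(v)$. Thus $w_S\in L(A)$ for all $S$. By minimality, $w_S\in L(B)$ for all $S\neq\emptyset$. Consequently the function
$$g(S)=|\mathrm{Post}_B(\pi_Su)\cap\mathrm{Pre}_B(v)|$$
satisfies $g(\emptyset)=0$, and $g(S)\in\{1,\dots,c\}$ for $S\ne\emptyset$.

We claim that $g$ has degree at most $k$. Let $Z$ be the finite set $\bigcup_S\big(\mathrm{Post}_B(\pi_Su)\cap\mathrm{Pre}_B(v)\big)$. Then
$$g(S)=\sum_{x\in Z}\mathbf 1\big[\pi_S^{-1}x\in\mathrm{Post}_B(u)\big].$$
For $x\in Z$, let $T_x$ be the set of indices $i$ such that $J_i$ contains a register value of $x$. The intervals are disjoint, so $|T_x|\le k$. The state $\pi_S^{-1}x$ depends only on $S\cap T_x$. This proves the claim.

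Now $h(S)=\prod_{j=1}^c(j-g(S))$ has degree at most $ck$ and is nonzero exactly at $S=\emptyset$. Lemma 5 gives $r\le ck$, a contradiction. ∎

**The bound is optimal** for all $m\ge1$, $c$ and $k$. Put $n=m+ck$ and use a single label. Let $A$ accept the words $a_1\cdots a_n\,a'_1\cdots a'_n\,b$ in which $a_1<\dots<a_n<b$ and $a'_i=a_i$ for the last $m$ indices. This takes $m$ registers.

Split the first $ck$ indices into $c$ blocks of size $k$. Let $B$ choose a block and check deterministically that $a_i'\neq a_i$ for some $i$ in that block. Then $B$ is $c$-ambiguous and has $k$ registers. The counterexamples are the words of $L(A)$ with $a_i'=a_i$ for all $i$. Each has width at least $n+1$.

## 4. Reduction to finite automata

Fix $H\ge2$. We describe a word of width at most $H$ by tracking the cells that the rest of the word will meet.

### Codes

A *frame* is an increasing list of at most $H$ pairwise disjoint intervals of the form $(a,b]$. The initial frame $F_0$ has the single interval $\mathbb Q$.

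An *instruction* $\gamma$ consists of a label, an index $j\in\{1,\dots,H\}$, and one of the six modes below. For frames $F,F'$, write $F\xrightarrow{\gamma,d}F'$ if $F$ has a $j$-th interval $(a,b]$, this interval contains $d$, and the condition of the mode holds.

- **Two repeat modes.** We have $d=b$. The frame $F'$ is obtained from $F$ by keeping or deleting the $j$-th interval, as the mode specifies.
- **Four split modes.** We have $d<b$. The frame $F'$ is obtained by replacing the $j$-th interval with the subset of $\{(a,d],(d,b]\}$ that the mode specifies.

This relation is $G$-invariant, and $F,\gamma,d$ determine $F'$.

Let $\Gamma$ be the set of the $6H|\Sigma|$ instructions. A *code* is a word $\theta=\gamma_1\cdots\gamma_\ell$ over $\Gamma$. A data word $w$ with data $d_1,\dots,d_\ell$ *fits* $\theta$ if it has the same labels and there are frames
$$F_0\xrightarrow{\gamma_1,d_1}F_1\xrightarrow{\gamma_2,d_2}\cdots\xrightarrow{\gamma_\ell,d_\ell}F_\ell.$$
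These frames are then unique. By induction on $i$, every interval of $F_i$ is a cell of the prefix $w_{\le i}$.

**Lemma 7.**

- **(a)** Every word of width at most $H$ fits some code.
- **(b)** Two words that fit the same code lie in the same $G$-orbit.

*Proof.* (a) The empty word fits the empty code. For a nonempty word, let $F_i$ list the cells of $w_{\le i}$ met by the remaining suffix. This is a frame, and for $i=0$ it is the initial frame.

The datum $d_{i+1}$ lies in one interval of $F_i$. The other intervals of $F_i$ remain cells and are still met by the shorter suffix. The interval containing $d_{i+1}$ either remains a cell or splits into two cells. Choose the mode that keeps exactly the cells that are still met.

(b) Let $w,w'$ fit the same code, with frames $F_i,F'_i$. Suppose inductively that $\pi w_{\le i}=w'_{\le i}$. Then $\pi F_i=F'_i$.

If the next mode is a repeat, then $\pi d_{i+1}=d'_{i+1}$. If it is a split, then $\pi d_{i+1}$ and $d'_{i+1}$ lie in the interior of the same cell of $w'_{\le i}$. Some element of $G$ maps the first to the second and is the identity outside this interior. It fixes $w'_{\le i}$, so composing it with $\pi$ completes the induction step. ∎

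### The finite automaton

For a register automaton $C$, define a nondeterministic automaton $\widehat C$ over $\Gamma$ as follows.

- Its states are the $G$-orbits $[F,x]$ of pairs consisting of a frame $F$ and a state $x$ of $C$.
- Its initial states are the orbits $[F_0,x]$ with $x$ initial.
- Its final states are the orbits $[F,x]$ with $x$ final.
- It has a transition $[F,x]\xrightarrow{\gamma}[F',x']$ whenever $F\xrightarrow{\gamma,d}F'$ and $x\xrightarrow{\sigma,d}x'$ for some $d$, where $\sigma$ is the label of $\gamma$.

**Lemma 8.** Let $\theta$ be a code.

- **(a)** If no word fits $\theta$, then $\widehat C$ has no run on $\theta$ from an initial state.
- **(b)** Suppose that $w$ fits $\theta$, with frames $F_0,\dots,F_\ell$. Then the runs of $\widehat C$ on $\theta$ from initial states are exactly the sequences $[F_0,x_0],\dots,[F_\ell,x_\ell]$, where $x_0,\dots,x_\ell$ is a run of $C$ on $w$ from an initial state.

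In case (b), therefore, $\widehat C$ accepts $\theta$ exactly when $C$ accepts $w$, and it has at most as many accepting runs.

*Proof.* A run of $C$ on $w$ yields a run of $\widehat C$ by definition.

Conversely, let $O_0,\dots,O_\ell$ be a run of $\widehat C$ on $\theta$ from an initial state. Choose $(F'_0,x'_0)\in O_0$ with $F_0'=F_0$ and $x'_0$ initial. Given $(F'_i,x'_i)\in O_i$, take a witness for the next transition and move it by an element of $G$ so that its source is $(F'_i,x'_i)$. This yields a datum $d'_{i+1}$ and a pair $(F'_{i+1},x'_{i+1})\in O_{i+1}$. In the end we obtain a word $w'$ that fits $\theta$ and a run $x'_0,\dots,x'_\ell$ on $w'$. This proves (a).

For (b), Lemma 7(b) gives $\pi\in G$ with $\pi w'=w$, and hence $\pi F'_i=F_i$. The states $x_i=\pi x'_i$ form a run on $w$ from an initial state, and $[F_i,x_i]=O_i$.

Finally, $[F_\ell,x_\ell]$ is final exactly when $x_\ell$ is final. ∎

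**Lemma 9.** Suppose that $C$ has size at most $N$ and $k\le H$ registers. Put $W=H\log H+\log N$.

- **(a)** States of $\widehat C$ have $O(W)$-bit names, and $\widehat C$ can be output using workspace $O(W)$.
- **(b)** On any one code, $\widehat C$ reaches at most $N(6H)^k$ states.

*Proof.* (a) A pair $(F,x)$ contains at most $3H$ values. Name its orbit by the representative whose rational values form an initial segment of the positive integers. A witness for a transition involves at most $2H+2k+1\le4H+1$ rational values, which we may take from $\{1,\dots,4H+1\}$. Enumerate these witnesses and evaluate the guards. Boolean formulas can be evaluated in logarithmic space.

(b) By Lemma 8, all states reached have the form $[F,x]$ for a single frame $F$. There are at most $N$ locations. Insert the register values one at a time into the order formed by the endpoints of $F$. The $i$-th value is $\bot$, or equals one of at most $2H+i-1$ earlier rational values, or lies in one of at most $2H+i$ gaps. This gives at most $4H+2i\le6H$ choices. ∎

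**Proposition 10.** Let $B$ have cut-ambiguity at most $c$, and take $H=m+ck+2$. Then
$$L(A)\subseteq L(B)\iff L(\widehat A)\subseteq L(\widehat B).$$
If $B$ is $c$-ambiguous, then so is $\widehat B$.

*Proof.* If the left inclusion fails, Theorem 6 and Lemma 7(a) give a counterexample that fits some code. By Lemma 8, this code lies in $L(\widehat A)\setminus L(\widehat B)$.

Conversely, any code in this difference is fitted by some word, by Lemma 8(a). That word lies in $L(A)\setminus L(B)$ by Lemma 8(b). The ambiguity bound also follows from Lemma 8. ∎

## 5. Upper bounds

A *linear representation* of dimension $D$ consists of integer $D\times D$ matrices $M_\gamma$ for $\gamma\in\Gamma$, an integer row vector $\lambda$, and an integer column vector $\rho$. It defines the function $f(\gamma_1\cdots\gamma_\ell)=\lambda M_{\gamma_1}\cdots M_{\gamma_\ell}\rho$.

The next lemma is essentially due to Tzeng [16]. By NC² we mean logspace-uniform NC². This class is contained in P and in $\mathrm{DSPACE}(\log^2 n)$ [5].

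**Lemma 11.** Deciding whether a linear representation defines the zero function is in NC².

*Proof.* Put $M=\sum_\gamma M_\gamma\otimes M_\gamma$. Then
$$(\lambda\otimes\lambda)M^\ell(\rho\otimes\rho)=\sum_{|\theta|=\ell}f(\theta)^2.$$
By the Cayley–Hamilton theorem, this vanishes for all $\ell$ exactly when it vanishes for all $\ell<D^2$. Integer matrix powering is in NC² [6]. ∎

**Upper bounds in Theorem 1.** Take $H=m+ck+2$ and $W=H\log H+\log N$. Let $a(\theta)$ and $b(\theta)$ count the accepting runs of $\widehat A$ and $\widehat B$ on $\theta$. By Proposition 10, $b$ takes values in $\{0,\dots,c\}$, and containment holds exactly when
$$f(\theta)=a(\theta)\prod_{j=1}^c\big(j-b(\theta)\big)$$
is identically zero.

The adjacency matrices of $\widehat A$ represent $a$. Those of $\widehat B$, with one extra dimension for the constant, represent $j-b$. The Kronecker product of these $c+1$ representations represents $f$.

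The indices of this product have $O(cW)$ bits. Its matrix entries are $0$ or $1$, and its vector entries have absolute value at most $c!$. By Lemma 9(a), it can be output in workspace $O(cW)$, and so it has size $2^{O(cW)}$. Now apply Lemma 11.

- Recomputing bits of the representation on demand gives an algorithm with space $O(c^2W^2)$. This is polynomial for unary $c$, which gives (a).
- Writing the representation down gives time $2^{O(cW)}$. For fixed $c$ this is $2^{O(\kappa\log\kappa)}N^{O(1)}$, which gives (b).
- For fixed $c,m,k$, both the finite automata and the representation are computed in logarithmic space, which gives (c). ∎

**Upper bound in Theorem 2(a).** With $c$ in binary, both $H=m+ck+2$ and $N(6H)^k$ are at most $2^{\mathrm{poly}(N)}$. Guess a code letter by letter. Store one nondeterministically chosen state of $\widehat A$ and the set of all states reached by $\widehat B$. Report a counterexample when the former is final and the latter contains no final state.

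This is correct by Proposition 10, and it uses exponential space by Lemma 9. Savitch's theorem gives membership in EXPSPACE. ∎

**Proof of Theorem 2(b).** For $c=1,2,\dots$, construct a register automaton that simulates $c+1$ accepting runs of $B$ and checks that their states are pairwise distinct at some position. Its language is empty exactly when $B$ has cut-ambiguity at most $c$. Emptiness is decidable, for example by Theorem 1. We therefore eventually find a valid $c$ and can apply part (a). ∎

## 6. Lower bounds

### Lower bounds in Theorem 1

Emptiness of deterministic register automata is PSPACE-hard [8]. Containment is therefore PSPACE-hard even when $B$ has no registers.

For part (b), we use the problem $q\times q$ Clique. Its input is a graph on $\{1,\dots,q\}^2$, and it asks for a clique with one vertex in each row. Under ETH, it has no algorithm with running time $2^{o(q\log q)}$ [11].

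Consider the following deterministic procedure, which uses $2q$ registers.

1. Read and store pairwise distinct data $a_1,\dots,a_q$.
2. Read and store data $b_1,\dots,b_q$, each equal to some $a_j$.
3. For each pair $i<i'$, read $b_i$ and $b_{i'}$ again. Find $j,j'$ with $b_i=a_j$ and $b_{i'}=a_{j'}$, and check that $(i,j)$ and $(i',j')$ are adjacent.

Let $B$ accept every word on which this procedure does not finish successfully. Then $B$ is deterministic, has size polynomial in $q$, and is universal exactly when there is no such clique. Universality is containment with $m=0$, so $\kappa=2q+2$. This completes the proof of Theorem 1. ∎

### Lower bounds in Theorem 2

We use the standard method of guessing an error in an encoded computation, as in [14], and count the resulting runs.

Fix a deterministic Turing machine that never moves left of its first cell and whose halting configurations repeat. Write its computation on $P-1$ tape cells as the infinite string
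$$z^{(P)}=\#C_0\#C_1\#\cdots,$$
with the control state attached to the scanned symbol. If the head leaves these cells, it disappears from the encoding. There is a function $\mathrm{next}$, independent of $P$, such that
$$z_{i+P}=\mathrm{next}(z_{i-1},z_i,z_{i+1})\qquad(i\ge2).\tag{1}$$
A finite string that begins with $\#C_0\#$ is a prefix of $z^{(P)}$ exactly when it satisfies (1) at all applicable positions.

**Hardness in part (a).** Take a machine for an EXPSPACE-complete language. Given an input, choose $P=2^p$, with $p$ polynomial in the input length, so that $P-1$ cells suffice. Consider the following $P+1$ conditions on the label sequence of a data word.

- It begins with $\#C_0\#$ and contains the accepting state.
- For a given residue $j$ modulo $P$, equation (1) holds at all applicable positions $i\equiv j$. This is one condition for each $j$.

Each condition can be checked deterministically using $O(p)$ bits. These hold $j$, a counter modulo $P$, and a constant number of symbols and flags. Their updates are described by formulas of polynomial size, uniformly in $j$. Represent each bit by a register that holds either $\bot$ or the last datum read.

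The automaton $B$ accepts the empty word. On any other word, it chooses one condition at the first letter and accepts if that condition fails. It has polynomial size and is $(P+1)$-ambiguous. It is universal exactly when the machine does not accept its input.

**Part (c).** Take an arbitrary machine as above, started on a blank tape. For a word $(z_1,d_1)\cdots(z_\ell,d_\ell)$, consider the following $\ell+1$ conditions.

- **Condition $0$.** The datum $d_1$ occurs again. If its second occurrence is at position $P+1$, then $P\ge2$ and $z_1\cdots z_{P+1}=\#C_0\#$, where $C_0$ has $P-1$ cells. Moreover, some label contains the halting state.
- **Condition $i$, for $1\le i\le\ell$.** If $d_i$ next occurs at position $j$, then $d_{j+1}=d_{i+1}$ provided $j<\ell$, and $z_j=\mathrm{next}(z_{i-1},z_i,z_{i+1})$ provided $i\ge2$.

If the machine halts, take $P$ large enough. A sufficiently long prefix of $z^{(P)}$, with data $d_i=i\bmod P$, satisfies all the conditions.

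Conversely, suppose that all the conditions hold. Following consecutive occurrences shows that $d_i=d_j$ implies $d_{i+1}=d_{j+1}$ whenever $i<j<\ell$. Hence the data have period $P$.

The data $d_1,\dots,d_P$ are distinct. Indeed, $d_i=d_j$ with $i<j\le P$ would give $d_{i+P+1-j}=d_{P+1}=d_1$, where $1<i+P+1-j\le P$. This contradicts the choice of $P$.

Thus the next occurrence of $d_i$ is at position $i+P$ whenever $i+P\le\ell$. The labels therefore satisfy (1) and form a prefix of $z^{(P)}$ containing the halting state. So the machine halts.

Let $B$ either check condition $0$, or wait, remembering the last label, and start checking condition $i$ at a position of its choice. It accepts if the chosen condition fails. Each check is deterministic and needs at most two registers. There are thus at most $\ell+1$ accepting runs, and $B$ is universal exactly when the machine does not halt. This completes the proof of Theorem 2. ∎

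## 7. Weighted and timed automata

### Proof of Theorem 3(a)

As in [3], a *weighted register automaton* is without guessing and has $G$-invariant rational weights on initial states, steps and final states. We specify the weights by finite lists of weighted guards, adding the weights of all guards that apply. The value $f(w)$ is the sum, over all runs on $w$, of the product of the weights along the run.

Equivalence reduces to testing $f=0$, by taking a disjoint union and negating the final weights of one part. Clearing denominators is an NC² computation and multiplies each $f(w)$ by a nonzero number. So we may assume that all weights are integers.

*A narrow witness.* Write
$$f(uv)=\sum_x\alpha(u,x)\,\beta(x,v).$$
Here $\alpha(u,x)$ is the total weight of runs on $u$ ending in $x$, including initial weights. Likewise, $\beta(x,v)$ is the total weight of runs on $v$ starting in $x$, including final weights. For each $u$, only finitely many values $\alpha(u,x)$ are nonzero.

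Suppose $f\ne0$. Choose $w$ with $f(w)\ne0$ and $\mathrm{inv}(w)$ minimal. If its width is at least $k+2$, apply Lemma 4 with $r=k+1$ to a suitable factorization $w=uv$. The function
$$h(S)=f\big((\pi_Su)v\big)=\sum_x\alpha(u,\pi_S^{-1}x)\,\beta(x,v)$$
has degree at most $k$, exactly as in Theorem 6. By minimality, it is nonzero only at $S=\emptyset$. This contradicts Lemma 5, so $w$ has width at most $k+1$.

*A finite representation.* Take $H=k+2$. Call a pair $(F,x)$ *clean* if no register value of $x$ lies in the interior of an interval of $F$. We index the representation by the orbits of clean pairs.

The vector $\lambda$ assigns to $[F_0,x]$ the initial weight of $x$ and is zero elsewhere. The vector $\rho$ assigns to $[F,x]$ the final weight of $x$. For an instruction $\gamma$ with label $\sigma$, choose $d$ with $F\xrightarrow{\gamma,d}F'$ and set
$$M_\gamma([F,x],O')=\sum_{x':\,(F',x')\in O'}\mathrm{weight}\big(x\xrightarrow{\sigma,d}x'\big).$$
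If there is no such $d$, the row is zero.

This is well defined. In a repeat mode, $d$ is unique. In a split mode, cleanness implies that any two choices of $d$ are related by an element of $G$ fixing $(F,x)$. Independence of the representative $(F,x)$ follows from invariance.

Suppose that $w$ fits $\theta=\gamma_1\cdots\gamma_\ell$, with frames $F_i$. If $\alpha(w_{\le i},x)\neq0$, then every rational value of $x$ occurs in $w_{\le i}$. The intervals of $F_i$ are cells of this prefix, so $(F_i,x)$ is clean. Induction on $i$, taking $d=d_i$ in the definition of $M_{\gamma_i}$, now gives
$$(\lambda M_{\gamma_1}\cdots M_{\gamma_i})(O)=\sum_{x:\,(F_i,x)\in O}\alpha(w_{\le i},x).\tag{2}$$
Hence the representation has value $f(w)$ on $\theta$.

If no word fits $\theta$, apply (2) to the longest prefix of $\theta$ that some word fits. The next instruction admits no step from the resulting frame. The next vector is therefore zero, and so is the value on $\theta$.

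By the narrow witness and Lemma 7(a), the representation defines the zero function exactly when $f=0$. It is computable in workspace $O(H\log H+\log N)$, by the enumeration in Lemma 9 and because iterated integer addition is in logarithmic space. Lemma 11 gives the three upper bounds, as in Section 5.

PSPACE-hardness follows from emptiness of deterministic register automata, by using weight $1$ throughout. ∎

### Proof of Theorem 3(b)

We consider timed automata [1] on finite words with nondecreasing timestamps and without silent transitions. Guards compare clocks with natural numbers written in binary. Emptiness is PSPACE-hard [1], which gives the lower bound.

For the upper bound, we translate timed automata into register automata by treating fractional parts as data, an idea from [9].

Encode a timed word $(\sigma_1,t_1)\cdots(\sigma_\ell,t_\ell)$ as follows, with $t_0=0$. Begin with $(\mathsf{start},0)$. For each $i$, append $\lfloor t_i\rfloor-\lfloor t_{i-1}\rfloor$ copies of $(\mathsf{tick},0)$, followed by $(\sigma_i,t_i-\lfloor t_i\rfloor)$.

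Up to order isomorphism of the data, the encodings are exactly the words with these properties:

- the first letter is $(\mathsf{start},o)$ for some $o$, and $\mathsf{start}$ does not occur again;
- every $\mathsf{tick}$ carries $o$, and the last letter is not a $\mathsf{tick}$;
- the datum of each $\Sigma$-letter is at least the datum of the preceding letter.

To decode such a word, map its data increasingly into $[0,1)$, sending $o$ to $0$. The three properties can be checked deterministically with two registers.

Let $K$ be the largest constant of the timed automaton. For each clock $\tau$, store the fractional part $r_\tau$ of its last reset time, initially $o$. Also store the number $n_\tau$ of ticks since that reset, truncated at $K+1$.

At a letter $(\sigma,d)$ of an encoding, the clock has value $n_\tau+d-r_\tau$ if $n_\tau\le K$, and a value greater than $K$ otherwise. Since $|d-r_\tau|<1$, comparing the clock with a constant $n\le K$ is the same as comparing $(n_\tau,d)$ with $(n,r_\tau)$ lexicographically. This uses only the order of the data.

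Store each counter in binary, with one register per bit holding either $\bot$ or $o$. Resets, truncated increments and comparisons are then described by guards of polynomial size.

We obtain, in polynomial time, a register automaton that accepts exactly the words order-isomorphic to encodings of accepted timed words. Each of its accepting runs is induced by an accepting run of the timed automaton, and that timed run determines it. So the translation preserves both containment and $c$-ambiguity, and Theorem 1(a) applies. ∎
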